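\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\heading}[1]{\paragraph{\textmd{\emph{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\title{A short proof of symmetry and symmetry-breaking\\ in the generalized Wirtinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the quotient $\|u'\|_p/\|u\|_q$ among the functions on an interval for which $|u|^{r-2}u$ has zero mean. Its minimizers, local or global, are odd when $q\leq(2r-1)p$, while for larger $q$ no odd function is a local minimizer. The simplest proof we know of is due to Ghisi, Gobbino and Rovellini.

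We give a simpler one, which starts from the definitions and covers all $p,q,r>1$. Symmetry is reduced to the concavity of the hyperbolic tangent by taking $|u'|^p/|u|^q$ as the independent variable. Asymmetry comes from a shear, whose effect on the quotient is given by an exact formula.

\medskip
\noindent{\bf Mathematics Subject Classification:} 26D10, 49R05.
\end{abstract}

\section{Introduction}

If $u\in C^1([a,b])$ vanishes at both endpoints, or has zero mean, then
$$\pi\|u\|_2\leq(b-a)\|u'\|_2.$$
These are the classical inequalities of Poincar\'e and Wirtinger. On $[-1,1]$ their extremals are $\cos(\pi x/2)$ and $\sin(\pi x/2)$, an even and an odd function built from the same quarter wave.

To pass to general exponents, fix real numbers $p,q,r>1$ and set
$$p_*:=\frac{p}{p-1},\qquad \theta:=\frac1{p_*}+\frac1q,\qquad Q(u):=(b-a)^\theta\,\frac{\|u'\|_{L^p((a,b))}}{\|u\|_{L^q((a,b))}}.$$
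Neither a nonzero constant factor nor an affine change of the independent variable affects $Q$. We may therefore work with nonzero functions in $C^1([-1,1])$, and we consider two problems:
\begin{itemize}
\item[(P)] minimize $Q(u)$ subject to $u(-1)=u(1)=0$;
\item[(W)] minimize $Q(u)$ subject to $\int_{-1}^1|u|^{r-2}u\,dx=0$.
\end{itemize}
The two infima, $\lambda_P(p,q)$ and $\lambda_W(p,q,r)$, are the best constants in the generalized Poincar\'e and Wirtinger inequalities. Local minimizers are always meant with respect to the $C^1$ norm. The next theorem, which is Theorem~A of~\cite{GGR}, tells how much of the quadratic picture survives.

\begin{thmbibl}[Symmetry and asymmetry of minimizers]\label{thm:main}
For all $p,q,r>1$ both infima are attained, and the minimizers behave as follows.
\begin{enumerate}
\item \emph{(Problem (P), symmetry)} The local minimizers of (P) are all global, and they are the nonzero multiples of one even function $u_P$. Moreover $\lambda_W(p,q,r)\leq\lambda_P(p,q)$.

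\item \emph{(Problem (W), symmetry)} If $q\leq(2r-1)p$, then $\lambda_W(p,q,r)=\lambda_P(p,q)$. The local minimizers of (W) are all global, and they are the nonzero multiples of the odd function
\begin{equation}\label{cut}
u_W(x):=\begin{cases}-u_P(x+1)&\text{if }-1\leq x\leq0,\\ u_P(x-1)&\text{if }0\leq x\leq1.\end{cases}
\end{equation}

\item \emph{(Problem (W), asymmetry)} If $q>(2r-1)p$, then $\lambda_W(p,q,r)<\lambda_P(p,q)$, and (W) has no odd local minimizer.
\end{enumerate}
\end{thmbibl}

The value of $\lambda_P$ goes back to Schmidt~\cite{Sch}. The table lists some stages in the study of (W); a fuller history is in the survey~\cite{NS}.

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|}
\hline
Authors & Result\\
\hline\hline
Dacorogna, Gangbo, Sub\'{\i}a \cite{DGS} & symmetry for $r=q$, and for $r=2$, $q\leq2p$\\
Egorov \cite{Eg} & asymmetry for $r=2$, $q>4p-1$\\
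Buslaev, Kondrat'ev, Nazarov \cite{BKN} & global asymmetry for $r=2$, $q>3p$\\
Belloni, Kawohl \cite{BK,Ka2} & symmetry for $r=2$, $q\leq2p+1$\\
Croce, Dacorogna \cite{CD} & symmetry for $q\leq rp+r-1$,\\
 & global asymmetry for $q>(2r-1)p$\\
Nazarov \cite{Na}; Gerasimov, Nazarov \cite{GN} & sharp symmetry range, computer assisted\\
Ghisi, Gobbino, Rovellini \cite{GGR} & sharp symmetry range by hand,\\
 & local asymmetry for $q>(2r-1)p$\\
\hline
\end{tabular}
\end{center}

Our aim is a simpler proof of Theorem~\ref{thm:main}. It differs from that of~\cite{GGR} in three respects.
\begin{itemize}
\item In the symmetry part we compare the positive and the negative portion of a minimizer at points where $|u'|^p/|u|^q$ takes the same value. What remains is one homogeneous inequality between two positive numbers (Lemma~\ref{lemma:tanh}).

\item In the asymmetry part we use a competitor for which $Q$ has a closed form. The argument applies to any odd local minimizer, and needs neither its shape nor its Euler equation.

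\item The reduction to an ordinary differential equation, which is quoted in~\cite{GGR}, is proved here. This includes the cases $r<2$ and $q\leq r-1$, and the exclusion of local minimizers with several oscillations. Besides calculus and the direct method, we only use the monotone rearrangement, and only for existence.
\end{itemize}

Section~\ref{sec:review} compares our approach with the earlier ones, and the proofs do not depend on it. Section~\ref{sec:structure} describes the structure of local minimizers. Symmetry is proved in Section~\ref{sec:sym} and asymmetry in Section~\ref{sec:asym}.

\section{Review of earlier proofs}\label{sec:review}

\heading{The first integral}
A suitably scaled minimizer of (W) satisfies
$$|u'|^p+|u|^q=1+\mu|u|^{r-2}u$$
for some $\mu\geq0$. We derive this by stretching the independent variable, as Croce and Dacorogna do in~\cite{CD}, where it is pointed out that this derivation is also valid for $r<2$. Since~\cite{DGS}, the way to symmetry has been to show that $\mu>0$ is incompatible with the constraint. This amounts to proving $M_+>M_-$, where
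$$M_\pm=\int_0^{y_\pm}\frac{y^{r-1}}{(1\pm\mu y^{r-1}-y^q)^{1/p}}\,dy$$
and $y_\pm$ is the first positive zero of the denominator. We follow the same way.

\heading{Earlier symmetry proofs}
If $[0,y_+]$ is mapped linearly onto $[0,y_-]$, the integrands can be compared pointwise only for $q\leq rp+r-1$ (see~\cite{CD,GGR}). The remaining range was first treated with a computer~\cite{Na,GN}. The idea of a nonlinear matching of the two intervals belongs to~\cite{GGR}. The map used there is fractional linear in $y^{r-1}$ and depends on $y_-/y_+$. The resulting inequality is split into two terms, each controlled by its own monotonicity lemma. One of these lemmas rests on the monotonicity of $z^{-1}\sinh z$, and is a relative of our Lemma~\ref{lemma:tanh}.

Our matching is different, and it is supplied by the solution itself. For $p=q$ the ratio $|u'|^p/|u|^q$ is a function of the generalized Pr\"ufer angle of Elbert~\cite{El}.

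\heading{Earlier asymmetry proofs}
The constraint is preserved if one stretches the independent variable by a factor $g(x)$ and multiplies $u$ by $g^{-1/(r-1)}$. This family of competitors is taken from~\cite{GGR}, where it extends a piecewise affine construction of Egorov~\cite{Eg}. In~\cite{GGR} it is applied to $u=u_W$ with $g=(1+\ep|u|^{r-2}u)^{-1}$. The length and the two norms are expanded separately, and the coefficients are evaluated through integral identities for $u_W$.

We take the reciprocal of that factor. The second variation is the same, but the length no longer changes, and each of the two integrands is just multiplied by a power of $g$.

\section{Structure of local minimizers}\label{sec:structure}

Throughout the paper we set $s:=r-1$ and $U:=|u|^{r-2}u$. For a function $u$ on $[a,b]$ we write
$$L(u):=b-a,\qquad E(u):=\int_a^b|u'|^p,\qquad N(u):=\int_a^b|u|^q,\qquad M(u):=\int_a^bU,$$
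so that $Q=L^\theta E^{1/p}N^{-1/q}$. Functions on different intervals are compared after an affine identification of the intervals.

\heading{Stretching}
Let $v\in W^{1,p}((a,b))$, and let $g$ be piecewise continuous and bounded between two positive constants. Define $v_g$ on $[0,\int_a^bg]$ by $v_g\left(\int_a^xg\right):=v(x)$. Its slope at that point is $v'(x)/g(x)$, and hence
\begin{equation}\label{stretch}
\begin{aligned}
L(v_g)&=\int_a^bg, &\qquad E(v_g)&=\int_a^b|v'|^pg^{1-p},\\
N(v_g)&=\int_a^b|v|^qg, & M(v_g)&=\int_a^b|v|^{r-2}v\,g.
\end{aligned}
\end{equation}
If $v'/g$ is continuous, then $v_g$ is of class $C^1$. If in addition $g\to1$, $v\to u$ and $v'/g\to u'$ uniformly, then $v_g\to u$ in $C^1$, because $u'$ is uniformly continuous.

\begin{lemma}\label{lemma:euler}
Let $u$ be a local minimizer of (P) or (W). After multiplying $u$ by a constant and rescaling its interval $[a,b]$, there is $\mu\geq0$ such that
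\begin{equation}\label{first}
|u'|^p=F(u),\qquad\text{where}\quad F(y):=1+\mu|y|^{r-2}y-|y|^q.
\end{equation}
The zeros of $u$ are simple, hence finitely many, and away from them
\begin{equation}\label{second}
p_*\left(|u'|^{p-2}u'\right)'=F'(u).
\end{equation}
For (P) we have $\mu=0$. For (W) we have $u'(a)=u'(b)=0$.
\end{lemma}

\begin{proof}
We rescale so that $p_*E(u)=qN(u)=L(u)/\theta=:\kappa$.

\emph{Step 1.} Let $\varphi$ be continuous, with $\int U\varphi=0$ in the case of (W). Then $u_{1+t\varphi}$ is admissible for small $|t|$, and (\ref{stretch}) gives
$$0=\kappa\,\frac{d}{dt}\log Q(u_{1+t\varphi})\Big|_{t=0}=\int_a^b\left(1-|u'|^p-|u|^q\right)\varphi.$$
Thus $1-|u'|^p-|u|^q=-\mu U$ for some $\mu\in\re$, with $\mu=0$ for (P). Changing the sign of $u$ if necessary, we obtain (\ref{first}) with $\mu\geq0$. In particular $|u'|=1$ at the zeros of $u$.

\emph{Step 2.} Consider (W), and let $v:=u+t\psi$ with $\psi\in C^1([a,b])$. The derivative of $M(v)$ at $t=0$ is $s\int|u|^{s-1}\psi$. For $s<1$ this follows by dominated convergence: the difference quotients of $|y|^{s-1}y$ at a point $y\neq0$ are at most $C|y|^{s-1}$, and $|u|^{s-1}$ is integrable because the zeros are simple. We restore the constraint by stretching $v$ with $g:=1+\tau(t)U$, where
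$$\tau(t):=-\frac{M(v)}{\int|v|^{r-2}v\,U},\qquad\text{so that}\quad\tau(0)=0,\quad\tau'(0)=-\frac{s\int|u|^{s-1}\psi}{\int U^2}.$$
Using (\ref{stretch}) and (\ref{first}), we find
\begin{align*}
0=\kappa\,\frac{d}{dt}\log Q(v_g)\Big|_{t=0}&=\int_a^b\left(p_*|u'|^{p-2}u'\psi'-q|u|^{q-2}u\psi\right)-\mu\,\tau'(0)\int_a^bU^2\\
&=\int_a^b\left(p_*|u'|^{p-2}u'\psi'+F'(u)\psi\right).
\end{align*}
This is the weak form of (\ref{second}) with the natural conditions $u'(a)=u'(b)=0$. For (P), take $\psi(a)=\psi(b)=0$ and $\tau\equiv0$.
\end{proof}

\begin{lemma}\label{lemma:exist}
Both (P) and (W) have a global minimizer.
\end{lemma}

\begin{proof}
Admissible functions vanish somewhere, so the direct method gives a minimizer $u$ in the larger class $W^{1,p}$. It suffices to find one of class $C^1$. For (P), the usual Euler equation shows that $|u'|^{p-2}u'$ is continuous.

For (W) we may take $u$ monotone. Indeed, the nondecreasing rearrangement of a function in $W^{1,p}((a,b))$ is equimeasurable with it, lies in $W^{1,p}$, and does not have a larger $E$ (see~\cite[Chapter~II]{Ka1}). Step~1 above applies unchanged to a global minimizer in $W^{1,p}$, and gives (\ref{first}) almost everywhere. Since $u'$ has constant sign, it agrees almost everywhere with a continuous function.
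\end{proof}

\heading{Arcs}
Let $u$ be as in Lemma~\ref{lemma:euler}. The components of $\{u\neq0\}$ are its \emph{nodal intervals}. Each of them contains a critical point, by Rolle's theorem or by the condition $u'(a)=u'(b)=0$. An \emph{arc} is the part of $u$ between a zero and the nearest critical point on one side of it. We need two facts.
\begin{itemize}
\item[(a)] \emph{Arcs of the same sign are congruent.} By (\ref{first}), along an arc of sign $\pm$ the function $|u|$ grows from $0$ to the first positive zero of $y\mapsto F(\pm y)$, and the distance from the starting point is $\int_0^{|u|}F(\pm y)^{-1/p}\,dy$.

\item[(b)] \emph{Each negative nodal interval consists of one or two arcs. If $\mu=0$, so does each positive one.} Indeed $F'>0$ on $(-\infty,0)$, and if $\mu=0$ also $F'<0$ on $(0,+\infty)$. By (\ref{second}), $u'$ is strictly monotone on such an interval, which therefore contains only one critical point.
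\end{itemize}

When $\mu=0$, every arc is a copy, up to sign, of the inverse $S:[0,T]\to[0,1]$ of the function $y\mapsto\int_0^y(1-t^q)^{-1/p}\,dt$. On $[-1,1]$ we define
$$u_P(x):=S\big(T(1-|x|)\big),\qquad u_W(x):=\operatorname{sgn}(x)\,S\big(T|x|\big).$$
These functions are of class $C^1$ because $S'(T)=0$. They are admissible for (P) and (W) respectively, they are related by (\ref{cut}), and $Q(u_P)=Q(u_W)$.

\begin{lemma}\label{lemma:two}
If $\mu=0$ in Lemma~\ref{lemma:euler}, then the local minimizer is a multiple of $u_P$ in the case of (P), and of $u_W$ in the case of (W).
\end{lemma}

\begin{proof}
Let $g$ be positive and constant on each nodal interval. The function $(gu)_g$ is obtained by dilating each nodal piece of the graph by the factor $g$. Slopes are unchanged, so it is of class $C^1$ and tends to $u$ in $C^1$ as $g\to1$.

By (a) and (b), the mean values of $|u'|^p$ and of $|u|^q$ are the same on all nodal intervals. Let $\langle\cdot\rangle$ denote the mean over $[a,b]$. By (\ref{stretch}), $L$ and $E$ are multiplied by $\langle g\rangle$, and $N$ by $\langle g^{q+1}\rangle$. Since $\theta+1/p=1+1/q$, Jensen's inequality gives
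$$Q\big((gu)_g\big)=Q(u)\left(\frac{\langle g\rangle^{q+1}}{\langle g^{q+1}\rangle}\right)^{1/q}<Q(u)\qquad\text{unless $g$ is constant.}$$

For (P) every $g$ is allowed. Hence there is just one nodal interval, made of two arcs. For (W) we need $\int g^rU=0$. If two nodal intervals had the same sign, we could achieve this with $g$ slightly above $1$ on one, slightly below $1$ on the other, and equal to $1$ elsewhere. Hence there is one nodal interval of each sign. Each contains an endpoint of $[a,b]$, which is its critical point, and so it is a single arc.
\end{proof}

\section{Symmetry of minimizers}\label{sec:sym}

We begin with the inequality that is responsible for the threshold.

\begin{lemma}\label{lemma:tanh}
Let $k>0$ and $m>0$, with $m\geq k-2$. For all $0<A<B$,
$$(k-1)\,\frac{B^k-A^k}{B^{k-1}+A^{k-1}}<k\,\frac{B^{m+1}-A^{m+1}}{B^m+A^m}.$$
\end{lemma}

\begin{proof}
The function
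$$h(t):=\frac{B^t-A^t}{B^t+A^t}=\tanh\left(\frac t2\log\frac BA\right)$$
is odd, increasing, and strictly concave on $[0,+\infty)$. Since
$$\frac{B^{t+1}-A^{t+1}}{B^t+A^t}=\frac{A+B}{2}\,\big(h(1)+h(t)\big),$$
the claim is equivalent to
$$(k-1)\,h(k-1)<h(1)+k\,h(m).$$
If $k\leq2$, then $|k-1|\leq1$, and the left-hand side is at most $h(1)$. If $k>2$, concavity gives $h(t)>\frac{t}{k-1}h(k-1)$ for $t=1$ and $t=k-2$. Therefore
\[
h(1)+k\,h(m)\geq h(1)+k\,h(k-2)>\frac{1+k(k-2)}{k-1}\,h(k-1)=(k-1)\,h(k-1).\qedhere
\]
\end{proof}

For a local minimizer of (W), scaled as in Lemma~\ref{lemma:euler}, let $M_+$ and $M_-$ be the integrals of $|U|$ over a positive and over a negative arc. These are the integrals of Section~\ref{sec:review}, so the next statement is the key inequality of~\cite{GN,GGR}, with a new proof.

\begin{prop}\label{prop:key}
If $q\leq(2r-1)p$ and $\mu>0$, then $M_+>M_-$.
\end{prop}

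\begin{proof}
Set $k:=q/s$ and $m:=k/p_*+1/s$. Then
$$m-(k-2)=\frac{(2r-1)p-q}{ps}\geq0.$$
On an arc of sign $\pm$, consider
$$w:=|u|^{-s},\qquad c:=1+\frac{|u'|^p}{|u|^q}.$$
Equation (\ref{first}) reads
$$c=\Phi_\pm(w):=w^k\pm\mu w^{k-1},\qquad\text{and}\qquad\Phi_\pm'(w)=w^{k-2}\big(kw\pm(k-1)\mu\big).$$

Inside the arc, $w$ runs monotonically over a half-line $(w_\pm,+\infty)$ on which $\Phi_\pm>1$, while $\Phi_\pm(w_\pm)=1$. Hence the increasing factor $kw\pm(k-1)\mu$ is nonnegative at $w_\pm$ and positive beyond it. It follows that $c$ is a coordinate inside the arc, with range $(1,+\infty)$. From $|u'|=w^{-k/p}(c-1)^{1/p}$ we get
$$\left|\frac{dc}{dx}\right|=\Phi_\pm'(w)\cdot s\,w^{1+1/s}|u'|=s\,(c-1)^{1/p}\,w^{m-1}\big(kw\pm(k-1)\mu\big).$$
Since $|U|=1/w$, this yields
\begin{equation}\label{mass}
M_\pm=\frac1s\int_1^{+\infty}\frac{(c-1)^{-1/p}}{w^m\big(kw\pm(k-1)\mu\big)}\,dc.
\end{equation}

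Now fix $c>1$, and let $A$ and $B$ be the corresponding values of $w$ on the positive and on the negative arc. The equality $\Phi_+(A)=\Phi_-(B)$ means that
$$\mu=\frac{B^k-A^k}{B^{k-1}+A^{k-1}},$$
and in particular $A<B$. Lemma~\ref{lemma:tanh} then says precisely that
$$A^m\big(kA+(k-1)\mu\big)<B^m\big(kB-(k-1)\mu\big).$$
So the integrand in (\ref{mass}) is strictly larger for the positive arc. Both integrals are finite, and the conclusion follows.
\end{proof}

\heading{Proof of statements (1) and (2)}
By Lemmas~\ref{lemma:euler} and~\ref{lemma:two}, every local minimizer of (P) is a multiple of $u_P$. A global minimizer exists by Lemma~\ref{lemma:exist}, and hence
\begin{equation}\label{chain}
\lambda_P(p,q)=Q(u_P)=Q(u_W)\geq\lambda_W(p,q,r).
\end{equation}
This proves (1).

Now let $q\leq(2r-1)p$, and let $u$ be a local minimizer of (W), scaled as in Lemma~\ref{lemma:euler}. It has $n\geq1$ zeros. They are simple, hence interior, and each is the starting point of one positive and one negative arc. These $2n$ arcs do not overlap, and by (b) the negative ones cover $\{u<0\}$. Therefore
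$$0=\int_a^bU\geq n\,(M_+-M_-).$$
Proposition~\ref{prop:key} forces $\mu=0$, and by Lemma~\ref{lemma:two} the minimizer is a multiple of $u_W$. As a global minimizer exists, equality holds in (\ref{chain}). This proves (2).\qed

\section{Asymmetry of minimizers}\label{sec:asym}

Let $u$ be an odd local minimizer of (W) on $[-1,1]$. We show that $q\leq(2r-1)p$, using two variations. Set
$$k:=\frac qs,\qquad K:=\frac{(2r-1)p}{s}.$$

\heading{An odd variation}
The function $uU^2=|u|^{2s}u$ is odd and of class $C^1$, with derivative $(2r-1)U^2u'$. Thus $u+t\,uU^2$ is odd, hence admissible for small $|t|$. Differentiating $\log Q$ at $t=0$ gives
\begin{equation}\label{odd}
\frac{2r-1}{E(u)}\int_{-1}^1|u'|^pU^2=\frac{1}{N(u)}\int_{-1}^1|u|^qU^2=:D>0.
\end{equation}

\heading{A shear}
For small $|\ep|$, let
$$g:=1+\ep U,\qquad v:=u\,g^{-1/s}.$$
Passing from $u$ to $v_g$ amounts to applying the shear $(x,Y)\mapsto(x+\ep Y,Y)$ to the graph of a primitive $Y$ of $U$. The map $y\mapsto y(1+\ep|y|^{s-1}y)^{-1/s}$ has the continuous derivative $(1+\ep|y|^{s-1}y)^{-1-1/s}$, so that $v'=u'g^{-1-1/s}$. Hence $v_g\to u$ in $C^1$ as $\ep\to0$, and (\ref{stretch}) gives $M(v_g)=0$, $L(v_g)=2$, and
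$$E(v_g)=\int_{-1}^1|u'|^p(1+\ep U)^{1-K},\qquad N(v_g)=\int_{-1}^1|u|^q(1+\ep U)^{1-k}.$$

\heading{Proof of statement (3)}
Expand the last two integrals in $\ep$. The linear terms vanish because $U$ is odd, while $|u'|$ and $|u|$ are even. Using (\ref{odd}), we obtain
\begin{align*}
\log\frac{Q(v_g)}{Q(u)}&=\frac{\ep^2}{2}\left(\frac{K(K-1)}{p}\cdot\frac{D}{2r-1}-\frac{k(k-1)}{q}\cdot D\right)+O(\ep^3)\\
&=\frac{D}{2s}\,(K-k)\,\ep^2+O(\ep^3).
\end{align*}
Local minimality requires $k\leq K$, that is, $q\leq(2r-1)p$.

Consequently, for $q>(2r-1)p$ there is no odd local minimizer. In particular $u_W$ is not a global minimizer, and the inequality in (\ref{chain}) is strict.\qed

\end{document}
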